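# Exact equilibrium transport through third order in strongly coupled $\mathcal N=4$ supersymmetric Yang–Mills plasma with three R-charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathcal N=4$ supersymmetric $SU(N_c)$ Yang–Mills plasma admits three independent R-charge chemical potentials. Its equilibrium generating functional then contains 33 susceptibilities at second order in derivatives. We find all of them in closed form at large $N_c$ and strong 't Hooft coupling, for arbitrary chemical potentials and with the chiral anomaly included. Twelve vanish, nine are algebraic, and twelve contain logarithms. We also obtain the complete third order functional as an explicit radial integral, which reduces to elementary functions and dilogarithms. The calculation uses the stationarity of the bulk action and needs the bulk solution only to first order. At equal chemical potentials the formulas account for earlier numerical results. They also identify a coincidence noticed in those results with the onset of the charge instability of the Reissner–Nordström black brane.

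## 1. Introduction and basic set-up

The AdS/CFT correspondence [1] makes the strongly coupled $\mathcal N=4$ super-Yang–Mills plasma one of the few interacting fluids whose transport properties can be calculated at finite density. Its R-symmetry group has rank three, so a homogeneous equilibrium state is labelled by a temperature $T$ and three chemical potentials $\mu_I$.

The response of this state to slowly varying, time-independent sources is described by a generating functional $W=W_0+W_1+W_2+\dots$, ordered by the number of derivatives [2]. The term $W_0$ is the integral of the pressure $p$, and $W_1$ is fixed by the anomaly. Extending the basis of [3] to three charges, we write

$$
\begin{aligned}
W_2=\int d^4x\sqrt{-g}\,\big(&f_1R+f_2a^2+f_3\Omega^2+f_4^{IJ}B_I\!\cdot\! B_J+f_5^IB_I\!\cdot\!\Omega\\
&+f_6^{IJ}E_I\!\cdot\! E_J+f_7^IE_I\!\cdot\! a+f_8^{IJ}B_I\!\cdot\! E_J+f_9^IB_I\!\cdot\! a\big).
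\end{aligned}\tag{1.1}
$$

Here $R$ is the Ricci scalar. In terms of the fluid velocity $u^\mu$, the acceleration is $a^\mu=u^\nu\nabla_\nu u^\mu$ and the vorticity is $\Omega^\mu=\epsilon^{\mu\nu\rho\sigma}u_\nu\nabla_\rho u_\sigma$. The electric and magnetic fields are $E_I^\mu=F_I^{\mu\nu}u_\nu$ and $B_I^\mu=\frac12\epsilon^{\mu\nu\rho\sigma}u_\nu F_{I\rho\sigma}$. The coefficients $f_1,\dots,f_7$ comprise 21 functions of $(T,\mu_I)$. The time-reversal odd coefficients $f_8,f_9$ comprise 12 more.

Grieninger and Shukla [4] studied the plasma charged under the diagonal $U(1)$. They found $f_1,f_2,f_7$ analytically and $f_3,\dots,f_6$ numerically. For the same plasma, second order constitutive relations were derived in [5] and extended to external fields by Megías and Pena-Benitez [6]. The latter contain the single-charge information implicitly, in the Landau frame.

Less is known for three independent charges. First order transport was studied in [7–9]. At second order, Banerjee and Dutta [10] treated the tensor channel, which contains $f_1$, but did not solve the current channels analytically. Third order terms have been studied for probe gauge fields [11] and for linearized perturbations of the single-charge brane [12]. We know of no earlier determination of (1.1), or of $W_3$, for general $\mu_I$.

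In this article we compute both. Instead of solving fluctuation equations for each Kubo formula, we evaluate the bulk action on an approximate solution. An error of second order in the fields produces an error of only fourth order in the action. This is the $2n+1$ rule of variational perturbation theory, and the same principle underlies the treatment of higher-derivative corrections by Reall and Santos [13]. The main results are eqs. (3.16)–(3.20) and (3.22).

Section 2 describes the dual black brane. Section 3 computes the generating functional and compares it with known limits. Section 4 contains concluding remarks, and the appendices give the algebra.

*Notation and conventions.* The metric is mostly positive and the AdS radius is one. We omit an overall factor $1/16\pi G_N=N_c^2/8\pi^2$, which matches the units of [4]. We write $\tau\equiv2\pi T$. A formula displayed for particular values of $I,J=1,2,3$ holds for all permutations, and $\sum_{\rm cyc}$ sums over the three cyclic ones. A prime denotes the radial derivative, and $\partial_I=\partial/\partial\mu_I$ at fixed $T$.

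## 2. The holographic model

The dual theory is the STU truncation of type IIB supergravity on $S^5$ [14]:

$$
\begin{aligned}
S={}&\int d^5x\sqrt{-G}\,\Big[\mathcal R+\sum_I\Big(\frac4{X_I}-\frac{(\partial X_I)^2}{2X_I^2}-\frac{(F^I)^2}{4X_I^2}\Big)\Big]\\
&+\frac16C_{IJK}\int A^I\wedge F^J\wedge F^K+S_{\rm bdy},
\end{aligned}\tag{2.1}
$$

where $X_1X_2X_3=1$ and $C_{IJK}=|\epsilon_{IJK}|$. We orient spacetime by $dt\wedge dy\wedge d^3x$, with the radial coordinate $y$ increasing outwards. Reversing the sign of the Chern–Simons term reverses $W_1$ and $W_3$ and leaves $W_2$ unchanged.

The two scalars are dual to dimension-two operators, whose sources we set to zero. On a cutoff surface $y=\Lambda$ with induced metric $\gamma$, the boundary action is [15]

$$
S_{\rm bdy}=\int d^4x\sqrt{-\gamma}\,\Big[2K-2\sum_IX_I-\frac12R[\gamma]+\frac18\ln\frac{\Lambda}{m_R^2}\sum_IF^I_{\mu\nu}F^{I\mu\nu}\Big]. \tag{2.2}
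$$

Here $m_R$ is the renormalization scale. Four-derivative counterterms do not contribute at the orders we consider.

We parametrize the three-charge black brane [16] by positive numbers $s_1,s_2,s_3$. Let $e_1,e_2,e_3$ be their elementary symmetric polynomials, and set

$$
M=e_1-\tau,\qquad z_1=s_2s_3,\qquad \mu_I^2=s_I(M-s_I). \tag{2.3}
$$

Define also

$$
\begin{gathered}
h_I=y+z_I,\qquad \tilde h_I=y+\tau s_I,\qquad P=h_1h_2h_3,\\
D=y^2+e_2y+\tau e_3\equiv(y+y_-)(y+y_+),\qquad \bar h_I=D'-h_I .
\end{gathered}\tag{2.4}
$$

The solution is

$$
\begin{gathered}
ds^2=-N^2dt^2+U^2dy^2+S^2d\mathbf x^2,\qquad A^I=\phi_I\,dt,\\
N^2=\frac{yD}{P^{2/3}},\quad U^2=\frac{P^{1/3}}{4yD},\quad S^2=P^{1/3},\quad X_I=\frac{P^{1/3}}{h_I},\quad \phi_I=\frac{\mu_Iy}{h_I}.
\end{gathered}\tag{2.5}
$$

The usual form, with harmonic functions $1+q_I/r^2$, follows from $r^2=y+e_3/M$ and $q_I=z_I-e_3/M$. Its mass parameter is $e_3M$, and its charge parameters are $\kappa_I\equiv q_I/r_h^2=M/s_I-1$.

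The horizon is at $y=0$, with surface gravity $D(0)/\sqrt{P(0)}=\tau$. The pressure is $p=e_3M$ and the charge densities are $\rho_I=2z_I\mu_I$ [7]. At zero chemical potential, $s_I=\pi T$.

Two factorizations follow directly from (2.3):

$$
D-\mu_I^2y=h_I\tilde h_I,\qquad D+\mu_I^2z_I=h_I\bar h_I. \tag{2.6}
$$

They give $D(-z_I)=-\mu_I^2z_I\le0$, so $y_\pm$ are real. Both are positive because the coefficients of $D$ are positive. They are distinct, since otherwise every $z_I$ would equal $y_\pm$, contradicting $y_++y_-=\sum_I z_I$. We take $y_-<y_+$.

Derivatives with respect to the chemical potentials are given by

$$
\partial_Is_J=2\mu_I(\mathsf J^{-1})_{JI},\qquad \mathsf J_{IJ}\equiv\frac{\partial\mu_I^2}{\partial s_J}=\eta_I\delta_{IJ}+s_I,\qquad \eta_I=M-2s_I. \tag{2.7}
$$

The determinant is

$$
\det\mathsf J=\eta_1\eta_2\eta_3+\sum_{\rm cyc}s_1\eta_2\eta_3=M^3\,\frac{2-\sum_I\kappa_I+\prod_I\kappa_I}{\prod_I(1+\kappa_I)} .
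$$

It vanishes on the known boundary of thermodynamic stability [7,9]. We work at $T>0$ and $\det\mathsf J\ne0$.

## 3. Computing the thermodynamic susceptibilities

### 3.1 The on-shell action from the first order solution

A Weyl transformation brings stationary boundary sources to the form

$$
ds^2=-(dt+\mathcal A^0)^2+g_{ij}dx^idx^j,\qquad A^I=\mu_I(\mathbf x)(dt+\mathcal A^0)+\mathcal A^I. \tag{3.1}
$$

The four spatial one-forms $\mathcal A^\alpha$, $\alpha=0,\dots,3$, have curls $\mathcal B^\alpha$, and we write $b\equiv\mathcal B^0$. In this frame $T$ is constant, $a^\mu=0$, and

$$
E_I=\nabla\mu_I,\qquad B_I=\mathcal B^I+\mu_Ib,\qquad \Omega=-b,\qquad R=R_g+\tfrac12b^2, \tag{3.2}
$$

where $R_g$ is the curvature scalar of $g_{ij}$.

As usual in holographic hydrodynamics, we construct the bulk solution as a derivative expansion $\Phi=\Phi_0+\Phi_1+\dots$ about the black brane. Consider the fields

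$$
ds^2=-N^2(dt+\mathcal A^0)^2+U^2dy^2+S^2g_{ij}dx^idx^j,\qquad A^I=\phi_I(dt+\mathcal A^0)+\mathcal A^I. \tag{3.3}
$$

We define $\Phi_0$ by evaluating (2.5) at the local $\mu_I(\mathbf x)$ and taking $\mathcal A^\alpha$ independent of $y$. This configuration is regular at $y=0$, because the surface gravity is constant and the $\phi_I$ vanish there.

The only covariant first order data are the spatial vectors $\nabla\mu_I$ and $\mathcal B^\alpha$. Hence only the equations with one spatial index can fail at first order. These are the equations for $\mathcal A^\alpha$ and the $(y,i)$ Einstein equation.

To treat the former, let $\mathcal A^\alpha$ depend on $y$. Reduction along $t$ gives

$$
\mathcal L_{\rm vec}=-\frac{yD}{P}\,\mathsf Q(\mathcal A',\mathcal A')-\frac1{4P}\,\mathsf Q(\mathcal B,\mathcal B)+\Theta(\mathcal A',\mathcal B), \tag{3.4}
$$

where a factor $\sqrt g$ is understood. The two symmetric bilinear forms are

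$$
\begin{gathered}
\mathsf Q(V,V)=\sum_Ih_I^2\,(V^I+\phi_IV^0)^2-yD\,(V^0)^2,\\
\Theta_{IJ}=C_{IJK}\phi_K,\qquad \Theta_{01}=\phi_2\phi_3,\qquad \Theta_{00}=2\phi_1\phi_2\phi_3.
\end{gathered}\tag{3.5}
$$

The negative term in $\mathsf Q$ is the Kaluza–Klein kinetic term from the Einstein action. The form $\Theta$ comes from the Chern–Simons term, as shown in appendix A.

At first order, (3.4) states that $(2yD/P)\mathsf Q\mathcal A'-\Theta\mathcal B$ is independent of $y$. A nonzero constant would make $\mathcal A'$ singular at the horizon. Thus $\Phi_1$ is the correction

$$
\mathcal A_{(1)}'=\frac{P}{2yD}\,\mathsf Q^{-1}\Theta\,\mathcal B,\qquad \mathcal A_{(1)}\big|_{y=\infty}=0. \tag{3.6}
$$

From here on, $\mathcal B$ denotes the boundary value.

The $(y,i)$ equation needs no further correction. Once the other equations hold at first order, the Bianchi identity makes its residual, multiplied by $\sqrt{-G}$, independent of $y$. This quantity is a radial flux, and it vanishes at the horizon of a regular configuration. It therefore vanishes everywhere.

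It follows that the full solution differs from $\Phi_0+\Phi_1$ at order $\partial^2$. Stationarity of the action then gives

$$
W=S[\Phi_0+\Phi_1]+O(\partial^4), \tag{3.7}
$$

provided the first variation has no surface terms. There is none at the horizon, since both configurations are regular with the same temperature. At the cutoff, the higher corrections change no source. Their contributions to $\gamma_{\mu\nu}/\Lambda$, $A^I_\mu$ and $X_I$ are therefore $O(\Lambda^{-1}\ln\Lambda)$. They multiply the renormalized momentum densities at orders zero and one, which are finite, so this surface term also vanishes.

We evaluate (3.7) using the radial ADM form of the action. The associated horizon area term has no spatial derivatives. All terms without spatial derivatives reproduce the homogeneous result $p(T,\mu_I(\mathbf x))$ at each point. At first order only the Chern–Simons surface term remains:

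$$
W_1=-\int d^4x\sqrt g\;C_{IJK}\Big(\tfrac13\mu_I\,\mathcal A^J\!\cdot\mathcal B^K+\tfrac16\mu_I\mu_J\,\mathcal A^K\!\cdot b\Big).
$$

This is the anomalous term of [2].

### 3.2 Curvature and electric terms

After spatial integrations by parts, the two-derivative terms that do not contain $\mathcal A^\alpha$ are

$$
\begin{aligned}
&NUS\,R_g+4\nabla(UN)\!\cdot\!\nabla S+\frac{2UN}{S}(\nabla S)^2+2S\,\nabla U\!\cdot\!\nabla N\\
&\qquad-\frac{NUS}{2}\sum_I\Big[(\nabla\ln X_I)^2-\frac{(\nabla\phi_I)^2}{X_I^2N^2}\Big].
\end{aligned}
$$

All gradients are taken at fixed $y$. The black brane has $NUS=\frac12$, and this expression becomes $\frac12R_g+\frac14\mathcal E$, where

$$
\mathcal E=\sum_I(\zeta_I\!\cdot\!\xi-\zeta_I^2)-\xi^2+\frac yD\sum_I(E_I-\mu_I\zeta_I)^2,\qquad \zeta_I=\frac{\nabla z_I}{h_I},\quad \xi=\frac{\nabla D}{D}. \tag{3.8}
$$

The apparent poles at $y=-z_I$ cancel. It suffices to show this for distinct $z_I$ and nonzero $\mu_I$, since the other cases follow by continuity. At $y=-z_I$ we have $y/D=1/\mu_I^2$, which removes the double pole. The residue of the simple pole is

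$$
\nabla z_I\cdot\Big[\xi-\Big(\frac{D'}D+\frac1{z_I}\Big)\nabla z_I-\frac{2E_I}{\mu_I}\Big]_{y=-z_I}.
$$

The bracket vanishes by the logarithmic gradient of $D(-z_I)=-\mu_I^2z_I$.

The remaining double poles come only from $-\xi^2$. At large $y$, $\mathcal E\sim\sum_I E_I^2/y$. Consequently

$$
\mathcal E=-\sum_\pm\frac{(\nabla y_\pm)^2}{(y+y_\pm)^2}+\frac{y\sum_IE_I^2+c_0}{D} \tag{3.9}
$$

for some $c_0$ independent of $y$. At the horizon, $\xi=\nabla\ln e_3$ and $\zeta_I=\xi-\nabla\ln s_I$. Eq. (3.8) then gives $\mathcal E(0)=-\sum_I(\nabla\ln s_I)^2$, which fixes

$$
c_0=\tau e_3\Big[\sum_\pm(\nabla\ln y_\pm)^2-\sum_I(\nabla\ln s_I)^2\Big]. \tag{3.10}
$$

### 3.3 Magnetic and vortical terms

Insert $\mathcal A+\mathcal A_{(1)}$ into (3.4) and use (3.6). Through third order,

$$
\mathcal L_{\rm vec}=\tfrac14\mathsf L(\mathcal B,\mathcal B)+\tfrac12\mathsf L(\mathcal B,\nabla\times\mathcal A_{(1)}),\qquad \mathsf L=-\frac{\mathsf Q}P+\frac P{yD}\,\Theta\,\mathsf Q^{-1}\Theta. \tag{3.11}
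$$

Write $\mathsf L(\mathcal B,\mathcal B)=L_{IJ}B_I\!\cdot\! B_J+2L_IB_I\!\cdot\! b+L_0b^2$. The poles at $y=-z_I$ again cancel, this time between the two terms of $\mathsf L$. Appendix A shows that

$$
\begin{gathered}
L_{11}=-\frac{h_1\tilde h_2\tilde h_3}{D^2},\qquad L_{12}=\frac{\mu_1\mu_2\,y\,\tilde h_3}{D^2},\\
L_1=-\mu_1\Big(\frac{\tilde h_2\tilde h_3}{D}\Big)',\qquad L_0=\Big(3y-\frac{y(y+\tau M)D'}{D}\Big)'.
\end{gathered}\tag{3.12}
$$

In particular, up to terms that vanish as $\Lambda\to\infty$,

$$
\int_0^\Lambda L_I\,dy=\mu_I\Big(\frac\tau{s_I}-1\Big),\qquad \int_0^\Lambda L_0\,dy=\Lambda+e_2-2\tau M. \tag{3.13}
$$

### 3.4 The second order susceptibilities

Let $\Delta=e_2^2-4\tau e_3=(y_+-y_-)^2$, and define

$$
\ell=\int_0^\infty\frac{dy}D=\frac{\ln(y_+/y_-)}{y_+-y_-},\qquad H=\frac12\ln\frac{\tau e_3}{m_R^4}+\frac{e_2\ell}2. \tag{3.14}
$$

Then $\int_0^\Lambda y\,dy/D\to\ln(\Lambda/m_R^2)-H$. The integrals $I_n=\int_0^\infty y^n\,dy/D^2$ are

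$$
I_0=\frac1\Delta\Big(\frac{e_2}{\tau e_3}-2\ell\Big),\qquad I_1=\frac{e_2\ell-2}\Delta,\qquad I_2=\frac{e_2-2\tau e_3\ell}\Delta. \tag{3.15}
$$

At the cutoff, both $NS$ and $N^3/S$ equal $\Lambda+e_2/3+O(\Lambda^{-1})$. Terms in $\sqrt{-\gamma}R[\gamma]$ containing $\nabla N$ or $\nabla S$ integrate to $O(\Lambda^{-1})$. The two-derivative counterterms thus contribute

$$
-\frac12\Big(\Lambda+\frac{e_2}3\Big)R+\frac14\ln\frac\Lambda{m_R^2}\sum_I(B_I^2-E_I^2).
$$

Adding the radial integrals of $\frac12R_g+\frac14\mathcal E+\frac14\mathsf L(\mathcal B,\mathcal B)$ cancels every divergence and gives $W_2$ in the frame (3.1).

It remains to undo the Weyl transformation. All the terms found are Weyl covariant except $R$, whose transformation gives $f_2=6f_1$ and $f_7^I=-6\partial_If_1$ [3]. The Weyl anomaly ensures that $H$ is evaluated at the local $T$ and $\mu_I$, with $m_R$ fixed. No term linear in $\mathcal B^\alpha$ appears, so $f_8^{IJ}=f_9^I=0$. The other susceptibilities are

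$$
f_1=-\frac{e_2}6,\qquad f_2=-e_2,\qquad f_3=\frac{e_2}4-\frac{\tau M}2, \tag{3.16}
$$

$$
f_5^I=\frac{\mu_I}2\Big(1-\frac\tau{s_I}\Big),\qquad f_7^1=\mu_1\Big(1+\frac{\tau\,\eta_2\eta_3}{\det\mathsf J}\Big), \tag{3.17}
$$

$$
f_4^{11}=\frac14\Big[H+(s_1-\tau)(s_2+s_3)I_2+\tau z_1(s_1-s_2-s_3-\tau)I_1-\tau^2z_1^2I_0\Big], \tag{3.18}
$$

$$
f_4^{12}=\frac{\mu_1\mu_2}4\,(I_2+\tau s_3I_1), \tag{3.19}
$$

$$
f_6^{IJ}=-\frac14\Big[H\delta_{IJ}+\sum_\pm\frac{1-y_\mp\ell}{y_\pm}\,\partial_Iy_\pm\,\partial_Jy_\pm+\tau e_3\ell\sum_K\frac{\partial_Is_K\,\partial_Js_K}{s_K^2}\Big]. \tag{3.20}
$$

For $f_7^I$ we used (2.7) and $\sum_I\mu_I^2=2e_2-\tau e_1$. The derivatives in (3.20) are algebraic, by (2.4) and (2.7). The scale $m_R$ enters only through $H$.

The curvature coefficient is $\kappa=-2f_1=r_h^2+\frac13\sum_Iq_I$. The expression in [10], obtained by discarding the divergent part of the response, equals $r_h^2$ in these units. The additional piece comes from the covariant counterterm and is needed to recover the equal-charge value of [4].

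### 3.5 The third order functional

Define $\mathcal C_0=\mathcal A^0_{(1)}$ and $\mathcal C_I=\mathcal A^I_{(1)}+\mu_I\mathcal A^0_{(1)}$. For a polynomial $c$, let $\mathcal I[c](y)=\int_y^\infty d\tilde y\,c(\tilde y)/D(\tilde y)^2$. Integrating (3.6), as in appendix A, gives

$$
\begin{aligned}
2\mathcal C_0&=\frac{\mu_1\mu_2\mu_3}D\,b-\sum_{\rm cyc}\mu_2\mu_3\,\mathcal I[h_1]B_1,\\
2\mathcal C_1&=\frac{\mu_2\mu_3\bar h_1}D\,b-\mu_1\mu_2\mu_3z_1\mathcal I[1]B_1-\mu_3\mathcal I[\bar h_1h_2]B_2-\mu_2\mathcal I[\bar h_1h_3]B_3.
\end{aligned}\tag{3.21}
$$

These functions are elementary. With $\lambda(y)=\Delta^{-1/2}\ln\frac{y+y_+}{y+y_-}$,

$$
\begin{gathered}
\mathcal I[1]=\frac1\Delta\Big(\frac{D'}D-2\lambda\Big),\qquad \mathcal I[y]=\frac1\Delta\Big(e_2\lambda-\frac{e_2y+2\tau e_3}D\Big),\\
\mathcal I[y^2]=\lambda-e_2\mathcal I[y]-\tau e_3\mathcal I[1].
\end{gathered}
$$

At large $y$, $\mathcal C_0=O(y^{-2})$ and $\mathcal C_I=O(y^{-1})$, so the boundary terms contribute nothing at third order. Eqs. (3.7) and (3.11) then give

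$$
\begin{aligned}
W_3=\frac12\int d^4x\sqrt g\int_0^\infty dy\,\Big[&\sum_I\Big(\sum_JL_{IJ}B_J+L_Ib\Big)\cdot\big(\nabla\times\mathcal C_I-E_I\times\mathcal C_0\big)\\
&+\Big(\sum_IL_IB_I+L_0b\Big)\cdot\nabla\times\mathcal C_0\Big].
\end{aligned}\tag{3.22}
$$

This is the complete third order term. It contains the structures $\mathcal B^\alpha\!\cdot\nabla\times\mathcal B^\beta$ and $E_I\cdot(\mathcal B^\alpha\times\mathcal B^\beta)$. There is no Weyl anomaly at this order, so a Weyl transformation extends (3.22) to any stationary metric.

Only one new transcendental quantity appears in (3.22). The integrand has the form $R_1+R_2\lambda$, where $R_1,R_2$ are rational, bounded at infinity, and have poles only at the zeros of $D$. Any such rational function is a derivative of a rational function plus $(c_1+c_2D')/D$. We apply this decomposition to $R_2$, integrate by parts using $\lambda'=-1/D$, and use

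$$
\int_0^\infty\frac{\lambda\,dy}D=\frac{\ell^2}2,\qquad \int_0^\infty\frac{D'\lambda\,dy}D=\frac{{\rm Li}_2(1-y_-/y_+)-{\rm Li}_2(1-y_+/y_-)}{y_+-y_-}\equiv\mathcal D.
$$

What remains is a convergent rational integral, which gives only $1$ and $\ell$. Every third order coefficient is therefore a combination of $1,\ell,\ell^2,\mathcal D$ with coefficients rational in $\tau,s_I,\mu_I$.

For $E_I=0$, the terms containing vorticity are free of logarithms. Appendix B gives

$$
W_3\supset\int d^4x\sqrt g\;\frac{\pi T}{2s_1s_2s_3}\Big(\mu_1\mu_2\mu_3\,\Omega+\sum_{\rm cyc}\mu_2\mu_3B_1\Big)\cdot\nabla\times\Omega. \tag{3.23}
$$

There are two independent checks.

First, at linear order in $\mu_I$ we have $L_{11}=-1/(y+\pi^2T^2)$ and $\mathcal C_1=-\frac12\lambda(\mu_2B_3+\mu_3B_2)$. The density of $W_3$ becomes $C_{IJK}\mu_IB_J\cdot\nabla\times B_K/48T^2$. This multiplies the static covariant chiral magnetic current $-C_{IJK}\mu_JB_K$ by $1-k^2/24T^2$ at wave number $k$, in agreement with the probe result [11].

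Second, take $\mu_I=\nu$ and $s_I=s$ on a unit three-sphere with small angular velocities $(\omega,\pm\omega)$. Then $\mathcal A^I=-\nu\mathcal A^0$ and $|\mathcal A^0|=\omega$. Labelling the two senses of rotation by $\nabla\times\mathcal A^0=\pm2\mathcal A^0$, the density of $W_1+W_3$ is

$$
\mp2\omega^2\nu^3\,(1-\tau/s^3).
$$

For $G_N=1$, the corresponding slowly rotating black holes of [17], with horizon radius $r$, have angular momentum

$$
J=\frac{\pi\omega}4\,\frac{r^4+r^2+\nu^2r^2\pm\nu r^2}{1+r^{-2}\pm\nu r^{-2}} .
$$

Rotation lowers their free energy by $J\omega$. The part odd in the sense of rotation is

$$
\mp\frac\pi4\,\frac{\omega^2\nu^3}{(1+r^{-2})^2-\nu^2r^{-4}}=\mp\frac\pi4\,\omega^2\nu^3\Big(1-\frac\tau{s^3}+\dots\Big)
$$

at large $r\simeq s$. This equals our density multiplied by the volume $2\pi^2$ and by $1/16\pi$.

### 3.6 Comments on equal chemical potentials

The plasma of [4] has $A^I=A/\sqrt3$ and $\mu_I=\mu/\sqrt3$. All $s_I$ then equal

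$$
s=\frac{\pi T}2\Big(1+\sqrt{1+\frac{2\mu^2}{3\pi^2T^2}}\Big).
$$

Eqs. (3.16) and (3.17) reproduce the analytic $f_1,f_2,f_7$ of that paper. For the other four, set

$$
\varepsilon=\frac{\mu^2}{3s^2},\qquad \hat\ell=\frac1{\sqrt{1+4\varepsilon}}\ln\frac{3+\sqrt{1+4\varepsilon}}{3-\sqrt{1+4\varepsilon}},
$$

and evaluate the result at $m_R=s$. We obtain

$$
\begin{aligned}
f_3&=\tfrac34(s-2\pi T)^2-\pi^2T^2,\qquad f_5=\frac\mu{2s}(s-2\pi T),\\
f_4&=\frac{\ln(2-\varepsilon)}8+\frac{(2\varepsilon^2+10\varepsilon-1)\hat\ell-6\varepsilon(1-2\varepsilon)}{8(1+4\varepsilon)},\\
f_6&=-\frac{\ln(2-\varepsilon)+3\hat\ell}8+\frac{\varepsilon\big[2(2-\varepsilon)(1+\varepsilon)\hat\ell-3(2+5\varepsilon)\big]}{(2+\varepsilon)^2(1+4\varepsilon)}.
\end{aligned}\tag{3.24}
$$

| Quantity | From (3.24) | Numerics of [4] |
|---|---|---|
| Minimum of $f_3/T^2$ | $-\pi^2$ at $\mu/T=2\sqrt3\pi$ | $-9.870$ at $10.883$ |
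| Positive zero of $f_5$ | $\mu/T=2\sqrt3\pi$ | $10.883$ |
| Local minimum of $f_5/T$ | $-1.296$ at $\mu/T=4.61$ | $-1.296$ at $4.60$ |
| $f_6$ at $\mu=0$ | $-\frac12\ln2=-0.3466$ | $-0.3466$ |
| $(\mu/T)^2$ term of $f_6$ | $(7\ln2-8)/12\pi^2=-0.0266$ | $-0.0266$ |
| $(\mu/T)^2$ term of $f_3/T^2$ | $-1/4$ | $-0.2489$ |
| $\mu/T$ term of $f_5/T$ | $-1/2$ | $-0.4975$ |
| $(\mu/T)^2$ term of $f_4$ | $(2\ln2-1)/3\pi^2=0.01305$ | $0.01230$ |

The small-$\mu$ entries of [4] are polynomial fits, and the fit for $f_4$ lies 6% below our Taylor coefficient. Our value agrees with the anomalous part of the coefficient $\xi_{10}$ computed analytically in [6].

It was observed in [4] that $f_5$ changes sign exactly where $f_3$ has its minimum. By (3.24), both happen at $s=2\pi T$. There $\eta_I=0$ and $\kappa_I=1$, so this point is the onset of the charge instability found by Gladden, Ivo, Kovtun and Starinets [9].

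If the Chern–Simons term is multiplied by $c$, the second term of $\mathsf L$ is multiplied by $c^2$. Hence $f_n(c)=(1-c^2)f_n(0)+c^2f_n(1)$. Integrating $-\mathsf Q/P$ alone gives

$$
f_3(0)=-\frac{s^2}4-\frac{\mu^2}6,\qquad f_4(0)=0,\qquad f_5(0)=-\frac\mu2,
$$

which covers the non-anomalous case of [4].

### 3.7 Comments on unequal chemical potentials

The matrix $f_6^{IJ}$ can also be tested away from the diagonal. Take $s_1=s_2$ and perturb with $\delta\mu_1=-\delta\mu_2$, which leaves $y_\pm$ unchanged at linear order. The static susceptibility in this channel is $\chi_-+2f_6^-k^2+O(k^4)$, where

$$
\chi_-=2z_1-\frac{4\mu_1^2s_3}{\eta_1},\qquad f_6^-=-\frac H4-\frac{\tau s_3\ell\,\mu_1^2}{\eta_1^2}.
$$

Truncating the inverse susceptibility at order $k^2$ gives the estimate $k_c^2\simeq2\eta_1/\tau\ell$ for the marginal wave number just inside the unstable region. At $(\kappa_1,\kappa_2,\kappa_3)=(1.1,1.1,0.8)$ this gives $k_c/2\pi T\simeq0.46$. Buchel's numerical solution of the full fluctuation equations at that point gives $0.453$ [18].

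## 4. Discussion

We have determined the equilibrium generating functional of the strongly coupled $\mathcal N=4$ plasma through third order in derivatives, for three independent chemical potentials. All second order susceptibilities are in closed form. At third order, (3.22) fixes every coefficient. We evaluated the vortical ones at $E_I=0$ and left the others as explicit integrals, with a procedure that reduces them to logarithms and dilogarithms.

The formulas are simple because the poles at $y=-z_I$ cancel, leaving only the zeros of $D$. In the magnetic sector this cancellation requires the supergravity value of the Chern–Simons coupling. It would be interesting to know whether it has a direct explanation in supersymmetry.

Our results describe the STU branch in the classical supergravity limit. We have not addressed its competition with phases involving fields outside the truncation, or corrections at finite coupling. The variational argument itself extends further: the second order bulk solution would determine the functional through fifth order.

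## Appendix A. Analytic computation of the vector kernel

Let $\mathcal F^\alpha=d\mathcal A^\alpha$. For the fields (3.3), expanding both sides verifies that

$$
\begin{aligned}
\tfrac16C_{IJK}A^I\wedge F^J\wedge F^K=dt\wedge\Big\{&\tfrac12\Theta_{\alpha\beta}\mathcal F^\alpha\wedge\mathcal F^\beta\\
&-C_{IJK}\,d\big(\tfrac13\phi_I\mathcal A^J\wedge\mathcal F^K+\tfrac16\phi_I\phi_J\mathcal A^K\wedge\mathcal F^0\big)\Big\}.
\end{aligned}
$$

The first term is $\Theta(\mathcal A',\mathcal B)$ in (3.4). The second has no horizon contribution, because $\phi_I(0)=0$, and gives $W_1$ at the boundary.

For a covector $J_\alpha$, the inverse of $\mathsf Q$ is

$$
\mathsf Q^{-1}(J,J)=\sum_I\frac{J_I^2}{h_I^2}-\frac{(J_0-\sum_I\phi_IJ_I)^2}{yD}.
$$

Taking $J=\Theta\mathcal B$, we find $J_I/h_I=yj_I/P$ and $\sum_I\phi_IJ_I-J_0=y^2j_0/P$, where

$$
j_1=\mu_2h_3B_3+\mu_3h_2B_2-\mu_2\mu_3\bar h_1b,\qquad j_0=\sum_{\rm cyc}\mu_2\mu_3h_1B_1-\mu_1\mu_2\mu_3D'b.
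$$

Eq. (3.6) becomes

$$
\mathcal C_0'=\frac{j_0}{2D^2},\qquad \mathcal C_I'=\frac{Dj_I+\mu_Iz_Ij_0}{2h_ID^2}.
$$

The second identity in (2.6) cancels the factor $h_I$ in the denominator, and integration gives (3.21).

The kernel (3.11) is

$$
P\,\mathsf L(\mathcal B,\mathcal B)=-\sum_I(h_IB_I-\mu_Iz_Ib)^2+yDb^2+\frac yD\sum_Ij_I^2-\frac{y^2}{D^2}j_0^2.
$$

Set $v_I=1-\mu_I^2y/D$, which equals $h_I\tilde h_I/D$ by (2.6). Using $z_1=D'-h_2-h_3$ and $y=\sum_Ih_I-D'$, the coefficients are

$$
\begin{aligned}
PL_{11}&=-h_1^2v_2v_3,\qquad PL_{12}=\mu_1\mu_2\frac yD\,h_1h_2v_3,\\
PL_1&=\mu_1h_1\,(D'v_2v_3-h_3v_2-h_2v_3),\\
\frac{yP}DL_0&=D'^2v_1v_2v_3-\sum_{\rm cyc}h_1(D'+\bar h_1)v_2v_3+2\sum_{\rm cyc}h_2h_3v_1.
\end{aligned}
$$

The first three give the corresponding entries of (3.12) directly.

For $L_0$, define $\psi=y(y+\tau M)$. Comparing powers of $y$ gives

$$
\tilde P\equiv\tilde h_1\tilde h_2\tilde h_3=y\psi+\tau^2D,\qquad Y\equiv\sum_{\rm cyc}\bar h_1\tilde h_2\tilde h_3=(3y+2\tau e_1)D-e_2\psi. \tag{A.1}
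$$

Therefore

$$
yL_0=\frac{D'^2\tilde P}{D^2}-\frac{D'\tilde P'+Y}D+\tilde P''=y\Big[3-\frac{\psi'D'+2\psi}D+\frac{\psi D'^2}{D^2}\Big].
$$

The bracket is $(3y-\psi D'/D)'$, which completes (3.12).

## Appendix B. The third order vortical coefficients

Set $E_I=0$ in (3.22). We use (A.1) together with its consequence $Y+\psi D'=(3y+2\tau e_1)D+2y\psi$.

The coefficient of $b\cdot\nabla\times b$ is $\frac14\mu_1\mu_2\mu_3$ times

$$
\begin{aligned}
\int_0^\infty\frac{dy}D\Big[L_0-\sum_{\rm cyc}\bar h_1\Big(\frac{\tilde h_2\tilde h_3}D\Big)'\Big]&=\int_0^\infty dy\Big[\frac{\tilde P'}{D^2}-\frac2D\Big(\frac{y\psi}D\Big)'\Big]\\
&=-\Big[\frac{\tilde P}{D^2}\Big]_0^\infty=\frac\tau{e_3}.
\end{aligned}
$$

After a spatial integration by parts, the coefficient of $B_1\cdot\nabla\times b$ is $\frac14\mu_2\mu_3\int_0^\infty(t_1+t_2)\,dy$. The term $t_1$ comes from the parts of $\mathcal C_\alpha$ proportional to $b$:

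$$
t_1=\frac{-h_1\bar h_1\tilde h_2\tilde h_3+\mu_1^2y(\bar h_2\tilde h_3+\bar h_3\tilde h_2)}{D^3}-\frac{\mu_1^2}D\Big(\frac{\tilde h_2\tilde h_3}D\Big)'=\frac{\tilde h_2\tilde h_3\,(2\mu_1^2y-D)}{D^3}.
$$

The last step uses (2.6) and $y\bar h_I=D-z_I\tilde h_I$.

The term $t_2$ comes from the parts of $\mathcal C_\alpha$ proportional to $B_1$. We integrate by parts in $y$, using the primitives of $L_I$ and $L_0$ that vanish at the horizon. These are $-\mu_1(\tilde h_2\tilde h_3/D-\tau/s_1)$, its permutations, and $3y-\psi D'/D$. There is no term at infinity. With $\sum_I\bar h_I/s_I=e_2y/e_3+2e_1$, the result is

$$
D^2t_2=\frac{2h_1y\psi}D-\tilde h_2\tilde h_3+\tau^2z_1-\frac{\tau(z_2+z_3)}{e_3}\,y^2.
$$

Eqs. (2.6) and (A.1) imply $h_1y\psi=(D-\mu_1^2y)\tilde h_2\tilde h_3-\tau^2h_1D$. Hence

$$
t_1+t_2=\Big(\frac{\tau^2+\tau(z_2+z_3)\,y/e_3}{D}\Big)',\qquad \int_0^\infty(t_1+t_2)\,dy=-\frac\tau{e_3}.
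$$

Setting $b=-\Omega$ gives (3.23).
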